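\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem*{convention*}{Convention}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
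\newcommand{\cX}{\mathcal{X}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}

\title{On almost $t$-wise independence of the Speck cipher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the block cipher Speck with $n$-bit words and independent round
keys is $\e$-almost $t$-wise independent after $t^{O(1)}(n+\log(1/\e))$ rounds,
for every $2\le t\le 4^n-2$. For fixed $t$ and $\e\le 1/2$ this is optimal up
to a constant factor. The result comes from a rate of mixing on $t$-tuples
which does not depend on the word size. As far as we know, no polynomial bound
on the number of rounds was previously available for a concrete
add--rotate--xor cipher, even for $t=2$. We also show that the rounds of Speck
generate the alternating group.
\end{abstract}

\maketitle

\section{Introduction}

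Let $V$ be a finite set and let $V^{(t)}$ be the set of $t$-tuples of distinct
elements of $V$. A random permutation $E$ of $V$ is called
\emph{$\e$-almost $t$-wise independent} if
\[
 \frac{1-\e}{|V^{(t)}|}\le \PP(E\omega=\omega')\le \frac{1+\e}{|V^{(t)}|}
 \qquad\text{for all }\omega,\omega'\in V^{(t)}.
\]
For a block cipher, the case $t=2$ with small enough $\e$ already controls all
differentials and all linear approximations \cite{Vaudenay}. Almost $t$-wise
independence of random reversible circuits was first proved by Gowers
\cite{Gowers}, and the bounds have been improved many times, see \cite{HMMR},
\cite{BrodskyHoory}, \cite{HeODonnell}, \cite{CHHLMT}.

In a real cipher the gates are fixed and only the keys are random. Liu, Tessaro
and Vaikuntanathan \cite{LTV} put forward the problem of proving almost
$t$-wise independence for concrete designs with independent round keys, and
solved it for $t=2$ for AES and related substitution--permutation networks.
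Networks with random S-boxes were treated for larger $t$ in \cite{LPTV}, and
Beyne, Leander and Sch\"utt \cite{BLS} obtained much sharper pairwise bounds
for AES-like ciphers. These arguments rest on a layer of S-boxes which act on
disjoint pieces of the state, each with a key of its own.

A second major family of designs, the \emph{ARX ciphers}, has no S-boxes. Such
ciphers are built from three operations on the set
$W=\{0,1\}^n=\ZZ/2^n\ZZ$ of words: addition $+$, the rotation $\rho$ by one
place to the left, and bitwise exclusive or $\oplus$. The standard example is
Speck \cite{Speck}. It acts on $V=W^2$, and its round with key $k\in W$ is the
map $(x,y)\mapsto(x',y')$ given by
\begin{equation}\label{eq:speck}
 x'=(\rho^{-\alpha}x+y)\oplus k,\qquad y'=\rho^{\beta}y\oplus x'.
\end{equation}
We assume throughout that
\begin{equation}\label{eq:param}
 1\le\beta<\alpha,\qquad \alpha\ge4,\qquad n\ge 2\alpha+2 .
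\end{equation}
This includes all the specified versions, in which $(\alpha,\beta)=(7,2)$ for
$n=16$ and $(\alpha,\beta)=(8,3)$ for $n=24,32,48,64$. We write $E_r$ for the
composition of $r$ rounds with independent, uniformly distributed keys.

The differential behaviour of one addition is well understood
\cite{LipmaaMoriai}, and there are bounds for individual differential and
linear trails in Speck \cite{BVL} and in some other ARX ciphers \cite{Sparx}.
Bounds on trails do not imply pairwise independence, which involves the sum
over all trails. To the best of our knowledge, it was not known whether
polynomially many rounds make Speck, or any other concrete ARX cipher, almost
pairwise independent. We settle the problem for Speck and all $t$.

\begin{alphatheorem}\label{thm:main}
There is a constant $C=C(\alpha,\beta)$ such that $E_r$ is $\e$-almost $t$-wise
independent whenever $2\le t\le 4^n-2$, $0<\e<1$ and
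\[
 r\ge t^{C}\bigl(n+\log(1/\e)\bigr).
\]
\end{alphatheorem}

We deduce this from an estimate in which the word size does not appear. Let
$\cH_t$ be the space of functions $F\colon V^t\to\CC$ which vanish outside
$V^{(t)}$ and have mean zero, with the $L^2$ norm. One round acts on $\cH_t$ by
$TF(\omega)=\EE\,F(E_1\omega)$.

\begin{alphatheorem}\label{thm:gap}
There is a constant $C=C(\alpha,\beta)$ such that for $2\le t\le 4^n-2$,
$F\in\cH_t$ and $r\ge1$ we have
\[
 \norm{T^rF}\le 2\exp(-r/t^{C})\norm{F}.
\]
\end{alphatheorem}

The next result shows that the linear dependence on $n$ in
Theorem~\ref{thm:main} cannot be improved.

\begin{alphatheorem}\label{thm:lower}
There is $\omega\in V^{(2)}$ such that, for every $r$, the total variation
distance between the law of $E_r\omega$ and the uniform law on $V^{(2)}$ is at
least
\[
 \frac12-\frac{(\alpha+\beta+3)r+1}{n}.
\]
\end{alphatheorem}

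The range of $t$ cannot be enlarged either, since the rounds are even
permutations. To reach the largest values of $t$ we determine the group which
they generate. For earlier work on groups generated by the basic word
operations, see \cite{Zieschang}.

\begin{alphatheorem}\label{thm:group}
The rounds \eqref{eq:speck} generate the alternating group on $V$. Every even
permutation is a product of $|V|^{O(1)}$ rounds and inverses of rounds.
\end{alphatheorem}

Here is a sketch of the proof of Theorem~\ref{thm:gap}. We have to show that a
function which is almost an eigenfunction of every round is almost constant.
Cut the words into blocks of $O(\log t)$ bits. If the $t$ points can be told
apart on one block, then suitable keys send a carry through that block for one
chosen point only. This lets us edit the next block of that point
(Lemma~\ref{lem:local}). Editing the blocks one at a time would lose a power of
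$n$. We avoid this by letting the keys depend on the tuple, so that half of the
blocks are edited at once (Lemma~\ref{lem:parallel}). A recursion over the
blocks then shows that the function hardly depends on any block except the
lowest (Proposition~\ref{prop:bulk}). To start the recursion the points must be
distinguishable on the lowest block, and this is a question about pairs only
(Proposition~\ref{prop:pairs}). Finally, the rotations transfer the invariance
from the highest bits to the lowest ones.

The recursion is adapted from the constrained Poincar\'e inequality of
Martinelli and Toninelli \cite{MT}. Its passage from single blocks to whole
layers is in the spirit of the detectability lemma \cite{AALV}. We also use
comparison along paths \cite{DSC}, and the idea of deriving uniform gaps from
bounded generation \cite{Shalom}, \cite{Kassabov}. We prove the versions of
these tools that we need.

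Our results concern independent round keys, and the constants are large. They
make no claim about the key schedule of Speck or about the number of rounds
used in practice.

\subsection*{Notation}
The statements $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$ with $C$ depending
only on $\alpha$ and $\beta$. Intervals consist of integers. The bits of a word
$w$ are $w_0,\dots,w_{n-1}$, so that $w=\sum_j w_j2^j$ and
$(\rho w)_j=w_{j-1}$; subscripts are read modulo $n$. The word with a single
$1$ at position $j$ is denoted by $e_j$. Elements of $V$ are called
\emph{points}, and $N=|V|=4^n$. Permutations of $V$ act on $V^t$ diagonally,
and $\norm{\cdot}$ is the $L^2$ norm for the uniform probability measure on
$V^t$. If $f$ is a word or a bit attached to each point and $\omega=(P,P')$, we
write $\Delta f=\Delta f(\omega)=f(P)\oplus f(P')$.

\section{Background}

\subsection*{Coordinates and carries}
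We replace $x$ with $u=\rho^{-\alpha}x$, and attach to a point $(u,y)$ the words
\[
 z=u+y,\qquad p=u\oplus y .
\]
Note that $(z,y)$ also determines the point. For $k\in W$ put
\begin{align*}
 R(u,y)&=(\rho^{-\alpha}z,\ \rho^\beta y\oplus z),\\
 D_k(u,y)&=(u\oplus k,\ y\oplus\rho^\alpha k),\\
 Z_k(u,y)&=((z\oplus k)-y,\ y).
\end{align*}
In these coordinates the round with key $\rho^\alpha k$ is
\begin{equation}\label{eq:round}
 D_kR=RZ_{\rho^\alpha k}.
\end{equation}
The maps $D_k$ form a group, and so do the maps $Z_k$. We refer to their orbits
on $V^t$ as \emph{$D$-orbits} and \emph{$Z$-orbits}. The maps $D_k$ preserve
$\Delta u$, $\Delta y$ and $\Delta p$.

Let $c_j$ be the carry into position $j$ in the addition $u+y$, with $c_0=0$.
Put $\gamma_j=y_j\oplus c_j$, so that $z_j=u_j\oplus\gamma_j$. For $j<n-1$ the
carry $c_{j+1}$ is the majority of $u_j,y_j,c_j$, that is,
\begin{equation}\label{eq:carry}
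 c_{j+1}=\begin{cases}u_j&\text{if }p_j=0,\\ c_j&\text{if }p_j=1,\end{cases}
 \qquad\text{and also}\qquad
 c_{j+1}=\begin{cases}y_j&\text{if }\gamma_j=0,\\
 u_j&\text{if }\gamma_j=1.\end{cases}
\end{equation}

Consider the two involutions $\sigma_d(h)=h+(-1)^{h+d}$ of $\ZZ$, where
$d\in\{0,1\}$. Applied alternately, they move $h$ by one unit at a time in a
constant direction. We can select the direction by choosing which of them comes
first. They enter through the following observation:
\begin{equation}\label{eq:ladder}
 Z_{e_i}\text{ fixes $y$ and $u\bmod 2^i$, and acts on }
 h=\floor{u/2^i}\in\ZZ/2^{n-i}\ZZ\text{ as }\sigma_{\gamma_i}.
\end{equation}
In particular $Z_{e_i}$ always flips $u_i$, and if $\gamma_i=0$ it changes no
other bit of $u$.

\subsection*{Almost invariant functions}
For $F\colon V^t\to\CC$ and a permutation $g$ of $V^t$ we define
\[
 \cE=\cE(F)=\min_{|\theta|=1}\max_{k\in W}\norm{F\circ D_kR-\theta F},
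 \qquad \kappa(g)=\norm{F\circ g-F},
\]
and we call $\kappa(g)$ the \emph{cost} of $g$. Clearly
$\kappa(g)\le\kappa(g_1)+\kappa(g_2)$ if $g=g_1g_2$. The same bound holds if
$g\omega\in\{g_1\omega,g_2\omega\}$ for each $\omega$. Since
$\norm{F\circ R-\theta F}\le\cE$, we also have
\begin{equation}\label{eq:conj}
 \abs{\kappa(RgR^{-1})-\kappa(g)}\le2\cE .
\end{equation}
By \eqref{eq:round}, each $D_k$ and each $Z_k$ has cost at most $2\cE$. Hence
the averages $\Pi_DF$ and $\Pi_ZF$ of $F$ over $D$-orbits and $Z$-orbits satisfy
\begin{equation}\label{eq:orbit}
 \norm{F-\Pi_DF}\le2\cE,\qquad \norm{F-\Pi_ZF}\le2\cE .
\end{equation}
A \emph{move} is a permutation of $V^t$ which maps every $D$-orbit to itself or
maps every $Z$-orbit to itself. It need not come from a permutation of $V$. By
\eqref{eq:orbit}, every move has cost at most $4\cE$.

\subsection*{Paths}
In a set with two equivalence relations, a \emph{path} is a sequence in which
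any two consecutive terms are equivalent under one of the relations. Erasing
loops, we may always assume that the vertices of a path are distinct. On $V^t$
we use the partitions into $D$-orbits and $Z$-orbits.

\begin{lemma}\label{lem:paths}
Suppose that $\omega_\iota$ is joined to $\omega'_\iota$ by a path in $V^t$ with
at most $s$ vertices, for each $\iota$ in a finite index set. Suppose also that
no tuple lies on more than $\mu$ of these paths. Then
\[
 N^{-t}\sum_\iota\abs{F(\omega_\iota)-F(\omega'_\iota)}^2\le 64s\mu\,\cE^2 .
\]
\end{lemma}
\begin{proof}
Put $f=|F-\Pi_DF|+|F-\Pi_ZF|$, so that $\norm f\le4\cE$. Consecutive vertices
$\omega,\omega'$ satisfy $|F(\omega)-F(\omega')|\le f(\omega)+f(\omega')$. By the
Cauchy--Schwarz inequality, the $\iota$-th term is at most $4s$ times the sum of
$f^2$ over the $\iota$-th path. Now sum over $\iota$.
\end{proof}

\begin{lemma}\label{lem:routing}
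Let $\tau$ be an involution of a finite set with two equivalence relations.
Suppose that the elements of each $2$-cycle of $\tau$ are joined by a path with
at most $s$ vertices, and that no element lies on more than $\mu$ of these
paths. Then $\tau$ is a product of $4s^2\mu$ permutations which alternately
preserve all classes of the first relation and all classes of the second.
\end{lemma}
\begin{proof}
The transposition of the ends of a path is a product of fewer than $2s$
transpositions of consecutive vertices. Inserting identities, we turn this into
a product of exactly $4s$ factors of alternating types. Each path meets fewer
than $s\mu$ others, so the paths can be split into $s\mu$ families of pairwise
disjoint paths. Within one family the products can be carried out
simultaneously.
\end{proof}

\subsection*{Results from the literature}
We quote three facts. The first is Berger's power inequality, see \cite{Pearcy}.

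\begin{theorem}\label{thm:berger}
Let $T$ be a bounded operator on a complex Hilbert space. If
$|\langle TF,F\rangle|\le\nu$ for all unit vectors $F$, then
$\norm{T^r}\le2\nu^r$ for all $r\ge1$.
\end{theorem}

The other two are needed only for Theorem~\ref{thm:group}. They are due to
Bochert (see \cite[Sec.~5.4]{DixonMortimer}) and to Babai, Beals and Seress
\cite{BBS}, respectively.

\begin{theorem}\label{thm:bochert}
If a $2$-transitive group of degree $N>216$ has a non-identity element which
moves at most $N/8$ points, then it contains the alternating group.
\end{theorem}

\begin{theorem}\label{thm:BBS}
If a generating set of the alternating group of degree $N$ contains a
non-identity element which fixes at least $0.67N$ points, then every element of
the group is a product of $N^{O(1)}$ generators and their inverses.
\end{theorem}

\section{Pairs of points}

\begin{convention*}
In this section a pair is an element of $V^{(2)}$. Except in
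Corollary~\ref{cor:seed}, $F$ is an arbitrary function on $V^2$.
\end{convention*}

Our aim is to show that an almost invariant function cannot concentrate on the
pairs for which $\Delta p$ vanishes on a stretch of low positions. For a pair
$\omega$, let $v=v(\omega)$ be the least position at which $\Delta u$ or
$\Delta y$ is non-zero. Both $\Delta z$ and $\Delta y$ vanish below $v$, and
$\Delta c_v=0$. A position $m$ is \emph{active} if $m=v$ or $\Delta p_m=1$. Just
above an active position, one point can be edited while the other stays put.

\begin{lemma}\label{lem:mobile}
Let $m\le n-\alpha-2$ be an active position of $\omega=(P,P')$. One of the two
points, which can be taken to be $P'$ if $m=v$, has the following property.

Let $1\le K\le n-m-3$, let $w$ be a word supported in $[m+3,m+3+K)$, and let
$\omega^w$ be obtained from $\omega$ by replacing $u$ with $u\oplus w$ in that
point. Then $\omega$ is joined to $\omega^w$ by a path with $O(2^K)$ vertices.
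Every vertex of this path
\begin{enumerate}
\item has the same $\Delta u$ and $\Delta y$ as $\omega$ outside $(m,m+3+K)$;
\item agrees with $\omega$ outside the cyclic interval $[m-\alpha,m+K+\alpha+3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $m\ge1$, we apply $D_{e_{m-1}}$ if necessary so that $p_{m-1}(P)=0$. The maps
$D_{e_{m-\alpha}}$ and $D_{e_{m+1-\alpha}}$ flip $y_m$ and $y_{m+1}$,
respectively, and by \eqref{eq:param} they change nothing else at positions
$m-1,m,m+1$. By \eqref{eq:carry} they do not change $c_m(P)$. We thus obtain
keys $k^0,k^1$, supported in $\{m-\alpha,m+1-\alpha,m-1\}$, such that
\[
 \gamma_m(D_{k^d}P)=d,\qquad \gamma_{m+1}(D_{k^d}P)=0\qquad(d=0,1).
\]

We claim that $\Delta\gamma_i(D_{k^d}\omega)=1$ for some $d$ and some
$i\in\{m,m+1\}$. If $m=v$ and $\Delta y_m=1$, take $d=0$ and $i=m$. In all other
cases $\Delta p_m=1$. If $\Delta\gamma_m(D_{k^d}\omega)=1$ for some $d$, which
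now forces $m\ne v$, take $i=m$. Otherwise both points of $D_{k^d}\omega$ have
$\gamma_m=d$, and \eqref{eq:carry} gives
\[
 \Delta\gamma_{m+1}(D_{k^0}\omega)=\Delta y_{m+1}\oplus\Delta y_m,\qquad
 \Delta\gamma_{m+1}(D_{k^1}\omega)=\Delta y_{m+1}\oplus\Delta u_m .
\]
These two bits differ, so we can take $i=m+1$. This proves the claim. The point
to be edited is the one which has $\gamma_i=1$ after $D_{k^d}$ is applied. When
$m=v$, this is $P'$.

The path begins with $D_{k^d}$. We then apply $Z_{e_i}$ and $D_{e_i}$
alternately. Since $i+\alpha<n$, neither of them changes $\gamma_i$. By
\eqref{eq:ladder} they act on $h=\floor{u/2^i}$ as $\sigma_1$ and $\sigma_0$ for
the edited point, while both act as $\sigma_0$ for the other point. So we can
move the edited point monotonically from $h$ to $h\oplus(w/2^i)$. This takes
fewer than $2^{K+3}$ steps and never touches the bits of $u$ at positions
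$\ge m+3+K$. The number of steps is divisible by $4$. Hence at the end the bit
$u_i$ of the other point and the bits $y_{i+\alpha}$ of both points have their
former values. A final application of $D_{k^d}$ gives $\omega^w$.

Property (2) is clear from the construction. So is (1), once we recall that
$Z_{e_i}$ flips $u_i$ in both points.
\end{proof}

Let $\cG(m_0,m_1)$ be the set of pairs which have $v<m_0$ and no active position
in $[m_0,m_1)$. Such a gap can be filled in many ways, and this gives the
following bound.

\begin{lemma}\label{lem:gaps}
If $1\le m_0\le n-\alpha-1$ and $m_0+3\le m_1\le n$, then
\[
 \norm{1_{\cG(m_0,m_1)}F}\ll 2^{-(m_1-m_0)/3}\norm F+2^{O(m_1-m_0)}\cE .
\]
\end{lemma}
\begin{proof}
Put $\cG=\cG(m_0,m_1)$ and $K=m_1-m_0-2$. For $\omega\in\cG$, let $m<m_0$ be the
largest active position below $m_1$. Take the paths from $\omega$ to $\omega^w$
given by Lemma~\ref{lem:mobile}, for all $2^K$ choices of $w$.

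By (1), the largest active position below $m_1$ of any vertex of such a path
lies in $[m,m+3+K)$. A given vertex therefore leaves at most $K+3$ possibilities
for $m$. By (2), it lies on at most $2^{O(K)}$ of the paths.

For the endpoints we can say more. Given $\omega^w$ and $m$, we read off $w$ from
$\Delta p(\omega^w)$, because $\Delta p(\omega)$ vanishes on $(m,m_1)$. To
recover $\omega$ we only need to know which point was edited. Hence the map
$(\omega,w)\mapsto\omega^w$ is at most $2(K+3)$-to-one. We sum the inequality
$|F(\omega)|^2\le2|F(\omega^w)|^2+2|F(\omega)-F(\omega^w)|^2$ and apply
Lemma~\ref{lem:paths} to get
\[
 2^K\norm{1_\cG F}^2\le4(K+3)\norm F^2+2^{O(K)}\cE^2 .\qedhere
\]
\end{proof}

Lemma~\ref{lem:mobile} says nothing about pairs which differ only in the highest
positions. These do not remain so for long. We will use the identities
\begin{equation}\label{eq:diff}
 \Delta u(R\omega)=\rho^{-\alpha}\Delta z(\omega),\qquad
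 \Delta y(R\omega)=\rho^\beta\Delta y(\omega)\oplus\Delta z(\omega).
\end{equation}

\begin{lemma}\label{lem:exit}
For every pair $\omega$ there is $0\le j\le\alpha+2$ with
$v(R^j\omega)\le n-\alpha-2$.
\end{lemma}
\begin{proof}
Put $q=n-\alpha-1>\alpha$ and $\omega_j=R^j\omega$, and suppose that
$v(\omega_j)\ge q$ for all $0\le j\le\alpha+2$. For $j\le\alpha+1$, both
$\Delta z(\omega_j)$ and $\rho^{-\alpha}\Delta z(\omega_j)$ are supported in
$[q,n)$, so $\Delta z(\omega_j)\in\{0,e_{n-1}\}$. If $\Delta z(\omega_j)=e_{n-1}$
for some $j\le\alpha$, then by \eqref{eq:diff} the pair $\omega_{j+1}$ has
$\Delta u_q=1$ and $\Delta y_q=0$. It also has $\Delta c_q=0$. Thus
$\Delta z_q(\omega_{j+1})=1$, which we have just excluded.

So $\Delta z(\omega_j)=0$ for $j\le\alpha$. It follows that
$\Delta y(\omega)\ne0$ and that
$\Delta y(\omega_j)=\rho^{j\beta}\Delta y(\omega)$ for $j\le\alpha+1$. One of
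these words has a non-zero bit in $[0,\beta)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:pairs}
Let $\ell\ge3\alpha$ and $n\ge8\ell$, and let $\cB$ be the set of pairs for
which $\Delta p$ vanishes on $[\ell,3\ell)$. Then
\begin{equation}\label{eq:negligible}
 \norm{1_\cB F}\ll2^{-\ell/3}\norm F+2^{O(\ell)}\cE .
\end{equation}
\end{proposition}
\begin{proof}
Call a set of pairs \emph{negligible} if it satisfies a bound of the form
\eqref{eq:negligible}. A union of $O(1)$ negligible sets is negligible. If $\cX$
is negligible then so is $R^{-1}\cX$, because
$\norm{1_{R^{-1}\cX}F}\le\norm{1_\cX F}+\cE$. By Lemma~\ref{lem:gaps}, the sets
\[
 \cG_1=\cG(\beta,\ell),\qquad \cG_2=\cG(2\ell,3\ell),\qquad
 \cG_3=\cG(n-\ell,n-\alpha-1)
\]
are negligible. We have $\cB\subset\cG_2\cup\cM\cup\cS$, where
\[
 \cM=\{\ell+2\alpha\le v\le n-\alpha-2\},\qquad \cS=\{v\ge n-\alpha-1\}.
\]
It is therefore enough to show that $\cM$ and $\cS$ are negligible.

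Suppose that $v=v(\omega)\ge\ell+\alpha$. By \eqref{eq:diff}, the word
$\Delta u(R\omega)$ vanishes on $[0,v-\alpha)$ and $\Delta y(R\omega)$ vanishes
on $[\beta,v)$. The lowest $\beta$ bits of $\Delta y(R\omega)$ are the highest
$\beta$ bits of $\Delta y(\omega)$, and if one of them is non-zero then
$R\omega\in\cG_1$. Hence
\begin{equation}\label{eq:wrap}
 v(\omega)\ge\ell+\alpha,\ R\omega\notin\cG_1
 \quad\Longrightarrow\quad
 \Delta y_{n-1}(\omega)=0,\ v(R\omega)\ge v(\omega)-\alpha .
\end{equation}

We first deal with $\cM$. Let $\omega^*$ be obtained from $\omega$ by flipping
$u_{n-1}$ in the second point, and put $F^*(\omega)=F(\omega^*)$. Each pair in
$\cM'=\cM\setminus\cG_3$ has an active position $m\in[n-\ell,n-\alpha-2]$. Apply
Lemma~\ref{lem:mobile} with $K=n-m-3$ and $w=e_{n-1}$. If it is the first point
that gets edited, append the step $Z_{e_{n-1}}$, which flips $u_{n-1}$ in both
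points. This joins $\omega$ to $\omega^*$ by a path with $O(2^\ell)$ vertices,
all of which agree with $\omega$ outside a fixed set of $O(\ell)$ positions. By
Lemma~\ref{lem:paths},
\[
 \norm{1_{\cM'}(F-F^*)}\le2^{O(\ell)}\cE .
\]
On the other hand, $v(\omega^*)=v(\omega)$ for $\omega\in\cM'$, while
$\Delta y_{n-1}(R\omega^*)\ne\Delta y_{n-1}(R\omega)$ by \eqref{eq:diff}. Using
\eqref{eq:wrap} twice, we see that $\omega$ or $\omega^*$ belongs to the
negligible set $\cX=R^{-1}\cG_1\cup R^{-2}\cG_1$. Therefore
\[
 \norm{1_{\cM'}F}\le2\norm{1_\cX F}+\norm{1_{\cM'}(F-F^*)},
\]
and $\cM$ is negligible.

Finally, let $\omega\in\cS$. By Lemma~\ref{lem:exit} there is a least
$j\le\alpha+2$ with $R^j\omega\notin\cS$. By \eqref{eq:wrap} applied to
$R^{j-1}\omega$, we have $R^j\omega\in\cG_1\cup\cM$. So $\cS$ is covered by
$O(1)$ negligible sets.
\end{proof}

\begin{corollary}\label{cor:seed}
Let $\ell\ge3\alpha$ and $n\ge8\ell$, and let $F\colon V^t\to\CC$ vanish outside
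$V^{(t)}$. Let $g_0$ be the indicator function of the set of tuples whose $t$
words $p$ have pairwise distinct restrictions to $[\ell,3\ell)$. Then
\[
 \norm{(1-g_0)F}\ll t\bigl(2^{-\ell/3}\norm F+2^{O(\ell)}\cE(F)\bigr).
\]
\end{corollary}
\begin{proof}
For $1\le a<a'\le t$, let $F_{a,a'}(P,P')$ be the $L^2$ norm of $F$ in the
remaining variables when the $a$-th and $a'$-th points are fixed to be $P$ and
$P'$. Then $\norm{F_{a,a'}}=\norm F$, and $F_{a,a'}$ vanishes on the diagonal.
For any permutation $g$ of $V$ and $|\theta|=1$, the triangle inequality gives
\[
 |F_{a,a'}\circ g-F_{a,a'}|\le(F\circ g-\theta F)_{a,a'},
\]
so $\cE(F_{a,a'})\le\cE(F)$. Since
$\norm{(1-g_0)F}^2\le\sum_{a<a'}\norm{1_\cB F_{a,a'}}^2$, the claim follows from
Proposition~\ref{prop:pairs}.
\end{proof}

\section{Resampling blocks}

\begin{convention*}
In this section $\ell\ge3\alpha$, $2\le t\le2^{\ell/4}$ and $n\ge8\ell$. A
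superscript $a$ refers to the $a$-th point of a tuple.
\end{convention*}

Put $L=\floor{n/(4\ell)}-1$ and split the positions into the blocks
\[
 I_b=[4\ell b,4\ell(b+1))\quad(0\le b<L),\qquad I_L=[4\ell L,n).
\]
Each block has fewer than $8\ell$ elements. For $b<L$, we say that $I_b$ is
\emph{good} for a tuple if the restrictions of $p^1,\dots,p^t$ to
$[4\ell b+\ell,4\ell b+3\ell)$ are pairwise distinct. Let $g_b$ be the indicator
function of this event; for $b=0$ this agrees with Corollary~\ref{cor:seed}. For
$1\le b\le L$, $j\in I_b$ and $1\le a\le t$, let $\tau_{a,j}$ be the involution
of $V^t$ which flips $u^a_j$ if $I_{b-1}$ is good and does nothing otherwise.

The map $\tau_{a,j}$ only involves the window $\Lambda_b=I_{b-1}\cup I_b$. We may
therefore view it as a permutation of the set $X_b$ of restrictions of tuples
$(u^a,y^a)_{a\le t}$ to $\Lambda_b$. Call $\xi,\xi'\in X_b$
\emph{$D$-equivalent} if, however the positions outside $\Lambda_b$ are filled
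(in the same way for both), the two resulting tuples lie in one $D$-orbit. Define
$Z$-equivalence likewise. A \emph{local move} is a permutation of $X_b$ which
preserves all $D$-classes or preserves all $Z$-classes.

\begin{lemma}\label{lem:local}
Each $\tau_{a,j}$ is a product of $2^{O(\ell)}$ local moves of alternating types.
\end{lemma}
\begin{proof}
Put $m=4\ell(b-1)+\ell$ and $i=m+2\ell$, so that $I_{b-1}=[m-\ell,i+\ell)$. Let
$\xi\in X_b$ be such that $I_{b-1}$ is good. There is a key $k$, supported in
$[m-\alpha-2,i+\ell-\alpha)$, such that in $D_k\xi$:
\begin{enumerate}
\item $u^a_{m-2}=y^a_{m-2}=0$ and $u^a_{m-1}=y^a_{m-1}=1$;
\item all bits of $p^a$ in $[m,i)$ are equal to $1$;
\item for each of the $t$ points, the bits of $u$ in $(i,i+\ell-\alpha)$ are not
all equal.
\end{enumerate}
Indeed, we use $k_{m-\alpha-2}$ and $k_{m-\alpha-1}$ to set the two bits of $y^a$
in (1). We then choose $k_{m-2},\dots,k_{i-1}$ in increasing order to give the
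corresponding bits of $u^a$ the values required by (1) and (2). A random choice
of $k$ on $(i,i+\ell-\alpha)$ violates (3) with probability at most
$2t\cdot2^{-(\ell-\alpha-1)}<1$. Both $k$ and $\rho^\alpha k$ are supported in
$I_{b-1}$.

Let $D'=D_{e_{m-\alpha-1}}$. This map flips $y_{m-1}$ and $u_{m-\alpha-1}$. By
(1), (2) and \eqref{eq:carry}, the $a$-th point has $c_i=1$ in $D_k\xi$ and
$c_i=0$ in $D'D_k\xi$. Since $I_{b-1}$ is good, (2) implies that for every other
point the word $p$ has a zero in $[m,i)$. For these points $c_i$ is the same in
$D_k\xi$ and in $D'D_k\xi$. In all cases $c_i$ is independent of the positions
outside $\Lambda_b$.

Starting from $D_k\xi$, apply $Z_{e_i}$ and $D'Z_{e_i}D'$ alternately. By
\eqref{eq:ladder}, these maps only change the values $h=\floor{u/2^i}$. For the
$a$-th point one of them acts as $\sigma_0$ and the other as $\sigma_1$. So in
$2^{j-i}$ steps we can flip $u^a_j$, never touching any higher bit. For every
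other point the two maps act as the same involution. Hence $h$ oscillates between
two consecutive values, and returns to the initial one because $2^{j-i}$ is even.
By (3), this oscillation only affects bits in $I_{b-1}$. Applying $D_k$ once more
we arrive at $\tau_{a,j}\xi$.

No step of this procedure changes anything outside $\Lambda_b$, and its effect
inside $\Lambda_b$ does not depend on the outside. We have thus found a path in
$X_b$ from $\xi$ to $\tau_{a,j}\xi$ with $2^{O(\ell)}$ vertices. Fill the
positions outside $\Lambda_b$ with zeros. Then each vertex is the image of $\xi$
under one of $2^{O(\ell)}$ permutations of $V^t$, specified by $k$, the direction
and the number of steps taken. So each element of $X_b$ lies on at most
$2^{O(\ell)}$ of the paths, and Lemma~\ref{lem:routing} applies.
\end{proof}

For $d\in\{0,1\}$, let $H_d$ be the group generated by the $\tau_{a,j}$ with
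$j\in I_b$ and $b\equiv d\pmod 2$. These involutions commute.

\begin{lemma}\label{lem:parallel}
Every element of $H_0\cup H_1$ is a product of $2^{O(\ell)}$ moves.
\end{lemma}
\begin{proof}
The windows $\Lambda_b$ with $b\equiv d\pmod2$ are disjoint. On each of them, an
element of $H_d$ acts as a product of at most $8\ell t$ of the $\tau_{a,j}$. By
Lemma~\ref{lem:local} this is a product of $2^{O(\ell)}$ local moves. Inserting
identities, we arrange that the sequence of types is the same for all windows.

If one local move of the same type is performed in each window, the result is a
move. To see this, perform them one after another: by the definition of the local
equivalences, the tuple never leaves its orbit.
\end{proof}

\begin{proposition}\label{prop:bulk}
There is a constant $C_0=C_0(\alpha,\beta)$ with the following property. Let
$F\colon V^t\to\CC$ vanish outside $V^{(t)}$, and put
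\begin{equation}\label{eq:eta}
 \eta_\ell=t2^{-\ell/3}\norm F+2^{C_0\ell}\cE .
\end{equation}
Then every permutation of $V^t$ which changes only bits $u^a_j$ with
$4\ell\le j<n$ has cost $O(\eta_\ell)$.
\end{proposition}
\begin{proof}
Let $\EE_b$ denote averaging over all bits $u^a_j$ with $j\in I_b$. Put
$M_b=\EE_1\cdots\EE_b$ and $M_0=1$. The permutations in question fix $M_LF$, so
it suffices to show that $\norm{F-M_LF}\ll\eta_\ell$. We have the orthogonal
decomposition
\[
 F-M_LF=\sum_{b=1}^LF_b,\qquad F_b=M_{b-1}(1-\EE_b)F .
\]
Since $g_{b-1}$ does not depend on $I_b$, the operator $Q_b=g_{b-1}(1-\EE_b)$ is
an orthogonal projection. Write
\[
 F_b=M_{b-1}Q_bF+F'_b,\qquad F'_b=M_{b-1}(1-g_{b-1})(1-\EE_b)F .
\]

We first bound the terms $F'_b$. Clearly $\norm{F'_1}\le\norm{(1-g_0)F}$. For
$b\ge2$ the operator $M_{b-2}$ commutes with $g_{b-1}$, and
$M_{b-2}F=F_{b-1}+M_{b-1}F$. Hence
\[
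 F'_b=\EE_{b-1}\Bigl[(1-g_{b-1})\bigl((1-\EE_b)F_{b-1}+F_b\bigr)\Bigr].
\]
We have $\EE_{b-1}(1-g_{b-1})\le t^22^{-2\ell}\le1/16$ pointwise, so the
Cauchy--Schwarz inequality gives
$\norm{F'_b}\le\frac14(\norm{F_{b-1}}+\norm{F_b})$. Taking $\ell^2$ norms in $b$
and rearranging, we find that
\begin{equation}\label{eq:east}
 \tfrac12\norm{F-M_LF}\le
 \Bigl(\sum_{b=1}^L\norm{M_{b-1}Q_bF}^2\Bigr)^{1/2}+\norm{(1-g_0)F}.
\end{equation}

To bound the sum, fix $d\in\{0,1\}$ and let $b,b'$ range over the indices in
$[1,L]$ which are congruent to $d$ modulo $2$. The projections $Q_b$ commute, and
$\Pi_d=\prod_b(1-Q_b)$ is the operator of averaging over $H_d$. The projections
\[
 Q'_b=Q_b\prod_{b'<b}(1-Q_{b'})
\]
are mutually orthogonal and add up to $1-\Pi_d$. For $b'<b$ we have
$M_{b-1}Q_{b'}=M_{b-1}\EE_{b'}Q_{b'}=0$, so $M_{b-1}Q_b=M_{b-1}Q'_b$.
Consequently, by Lemma~\ref{lem:parallel},
\[
 \sum_b\norm{M_{b-1}Q_bF}^2\le\sum_b\norm{Q'_bF}^2=\norm{F-\Pi_dF}^2
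 \le\max_{g\in H_d}\kappa(g)^2\le2^{O(\ell)}\cE^2 .
\]
It remains to insert this bound and Corollary~\ref{cor:seed} into
\eqref{eq:east}.
\end{proof}

\section{The group of rounds}

The previous section requires $n$ to be large compared with $\log t$. In the
opposite range we can afford to lose a power of $N$, and
Theorem~\ref{thm:group} will be enough.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By \eqref{eq:round}, the group $\Gamma$ generated by the rounds contains $R$ and
all $D_k$ and $Z_k$. Each $D_k$ with $k\ne0$ is a product of $N/2$
transpositions, so it is even. The map $(u,y)\mapsto(u+y,y)$ has sign
$\prod_{y\in W}(-1)^y=1$, and $R$ is its composition with an element of the
perfect group $\mathrm{GL}_{2n}(\mathbb F_2)$. Hence $\Gamma$ consists of even
permutations.

We show next that $\Gamma$ is $2$-transitive. It does not fix $O=(0,0)$, so it is
enough to prove that the stabiliser of $O$ is transitive on $V\setminus\{O\}$.
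This stabiliser contains $R$. Write $v(P)$ for the value of $v$ at the pair
$(O,P)$. If $v(P)\le n-\alpha-2$, then Lemma~\ref{lem:mobile} lets us change the
bits of $u$ at positions $\ge v(P)+3$ at will, keeping $y$ fixed and staying in
the orbit of $P$. Equivalently, we can change the bits of $z$ at these positions.

By Lemma~\ref{lem:exit}, every orbit in $V\setminus\{O\}$ contains a point with
$v\le n-\alpha-2$. If $v\ge1$, we set $z_j=1$ for $j=\max(v+3,\alpha)$ and apply
$R$. The new value of $v$ is at most $j-\alpha$, which is smaller than the old
one because $\alpha\ge4$. Hence the orbit contains a point with $v=0$.

For a point with $v=0$ we may choose all bits of $z$ except the lowest three. Put
$J=[0,3)\cup[\alpha,\alpha+3)$, and let $y'$ and $z'$ refer to the image of the
point under $R$. Then
\[
 y'=\rho^\beta y\oplus z,\qquad z'\equiv\floor{z/2^\alpha}+y'\pmod 8 .
\]
So there is exactly one choice for which $y'$ is supported in $J$ and
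$z'\equiv1\pmod8$. The new point again has $v=0$, and we iterate. After the first
step, we are iterating a fixed map $y\mapsto y'$ on the words supported in $J$.
For such words $\rho^\beta y=2^\beta y$, since $\alpha+2+\beta<n$. The bits
$z_0,z_1,z_2$ are constant, and $z_\alpha,z_{\alpha+1},z_{\alpha+2}$ are
functions of $y'\bmod 8$, hence of $y_0$ and $y_1$. So each $y'_j$ depends only
on the bits of $y$ below $j$. After six more steps, $y$ no longer depends on the
starting point. Thus all orbits in $V\setminus\{O\}$ contain a common point, and
$\Gamma$ is $2$-transitive.

Finally, let $i=\alpha+4\le n-2$ and $g=Z_{e_i}D_{e_0}Z_{e_i}D_{e_0}$. By
\eqref{eq:ladder}, $g$ moves a point $P$ if and only if
$c_i(P)\ne c_i(D_{e_0}P)$. This happens for $P=(15\cdot2^\alpha,0)$. As $D_{e_0}$
only changes positions $0$ and $\alpha$, it can happen only when
$p_{\alpha+1}=p_{\alpha+2}=p_{\alpha+3}=1$. So $g$ is not the identity and moves
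at most $N/8$ points. By Theorem~\ref{thm:bochert}, $\Gamma$ is the alternating
group. The element $g$ is a product of $O(1)$ rounds and their inverses, so the
second claim follows from Theorem~\ref{thm:BBS} once $g$ is added to the
generators.
\end{proof}

\section{Closing the circle}

Everything is now in place for the inequality behind Theorems~\ref{thm:main}
and~\ref{thm:gap}.

\begin{proposition}\label{prop:poincare}
If $2\le t\le N-2$ and $F\in\cH_t$, then $\norm F\le t^{O(1)}\cE(F)$.
\end{proposition}
\begin{proof}
Let $A\ge3\alpha$ be a large integer depending on $\alpha$ and $\beta$, and put
\[
 \ell=A\lceil\log_2t\rceil,\qquad \ell'=A\ell .
\]
Suppose first that $n\ge8\ell'$. Then Proposition~\ref{prop:bulk} applies to both
$\ell$ and $\ell'$. Until $A$ is chosen, no implicit constant depends on it.

For each position $j$, consider the following involutions of $V^t$. All four act
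only on the $a$-th point, and we suppress $a$ in the notation:
\begin{center}
\begin{tabular}{ll}
$\sU_j$ flips $u_j$ and keeps $y$; & $\sY_j$ flips $y_j$ and keeps $u$;\\
$\sZ_j$ flips $z_j$ and keeps $y$; & $\sX_j$ flips $y_j$ and keeps $z$.
\end{tabular}
\end{center}
The definition of $R$ gives
\begin{equation}\label{eq:flips}
 R\sX_{j-\beta}R^{-1}=\sY_j,\qquad R\sZ_jR^{-1}=\sU_{j-\alpha}\sY_j .
\end{equation}
If $\gamma_j=0$ then $\sU_j$ acts as $\sZ_j$. Otherwise it acts as
$\sY_j\sZ_j\sY_j$, because $\sY_j$ flips $\gamma_j$. If $p_j=1$ then $\sX_j$ acts
as $\sU_j\sY_j$. Otherwise it acts as $\sZ_j\sU_j\sY_j\sZ_j$, because $\sZ_j$
flips $p_j$ and commutes with $\sX_j$. Therefore
\begin{align}
 \kappa(\sU_j)&\le2\kappa(\sY_j)+2\kappa(\sZ_j),\label{eq:U}\\
 \kappa(\sX_j)&\le2\kappa(\sU_j)+2\kappa(\sY_j)+2\kappa(\sZ_j).\label{eq:X}
\end{align}

We begin with the high positions. By Proposition~\ref{prop:bulk}, any product of
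maps $\sU_j$ and $\sZ_j$ with $4\ell\le j<n$, acting on any of the points, has
cost $O(\eta_\ell)$. By \eqref{eq:flips}, any product of maps $\sY_j$ with
$5\ell\le j<n$ has the form $g_1Rg_2R^{-1}$, where $g_1$ and $g_2$ are two such
products. By \eqref{eq:conj} it also has cost $O(\eta_\ell)$.

Let $\kappa_j$ be the largest cost of $\sU_j$, $\sY_j$ or $\sX_j$, over all $a$.
The previous paragraph with $\ell'$ in place of $\ell$, together with
\eqref{eq:X}, shows that
\begin{equation}\label{eq:top}
 \kappa_j\ll\eta_{\ell'}\qquad(n-\alpha\le j<n).
\end{equation}

We now pass from the top of the word to the bottom. For every $j$ modulo $n$, it
follows from \eqref{eq:conj} and \eqref{eq:flips} that
\[
 \kappa(\sY_j)\le\kappa_{j-\beta}+2\cE,\qquad
 \kappa(\sZ_j)\le\kappa_{j-\alpha}+\kappa(\sY_j)+2\cE .
\]
With \eqref{eq:U} and \eqref{eq:X} this gives
$\kappa_j\ll\kappa_{j-\alpha}+\kappa_{j-\beta}+\cE$. Starting from
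\eqref{eq:top}, we find by induction on $j$ that
\[
 \kappa_j\le2^{C_1\ell}\eta_{\ell'}\qquad(0\le j<5\ell),
\]
where $C_1=C_1(\alpha,\beta)$. The second scale $\ell'$ was introduced to absorb
this exponential loss.

The maps $\sU_j$ and $\sY_j$, for all $a$ and $j$, generate the group of
translations of $V^t=\mathbb F_2^{2nt}$. The average of $F$ over this group is
zero, so $\norm F$ is at most the largest cost of a translation. Hence
\[
 \norm F\ll\eta_\ell+t\ell\,2^{C_1\ell}\eta_{\ell'} .
\]
By \eqref{eq:eta}, the coefficient of $\norm F$ on the right is
\[
 t2^{-\ell/3}+t^2\ell\,2^{(C_1-A/3)\ell},
\]
which tends to $0$ as $A\to\infty$, uniformly in $t\ge2$. We fix $A$ so large
that this term can be absorbed into the left-hand side. What remains is
$\norm F\le2^{O(\ell')}\cE\le t^{O(1)}\cE$.

Suppose now that $n<8\ell'$ for this value of $A$, so that $N\le t^{O(1)}$. By
Theorem~\ref{thm:group}, for each even permutation $g$ of $V$ there is
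$\theta_g$ of modulus $1$ with $\norm{F\circ g-\theta_gF}\le N^{O(1)}\cE$. In a
commutator these phases cancel, so commutators of even permutations have cost at
most $N^{O(1)}\cE$. Every $3$-cycle is such a commutator, and every even
permutation is a product of at most $N$ cycles of length $3$. So all even
permutations have cost at most $N^{O(1)}\cE$. Since $t\le N-2$, the alternating
group is transitive on $V^{(t)}$, and the average of $F$ over it is zero. Thus
$\norm F\le N^{O(1)}\cE\le t^{O(1)}\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $F\in\cH_t$ be a unit vector. Write $|\langle TF,F\rangle|=1-\delta$, and
choose $\theta$ of modulus $1$ with $\langle TF,\theta F\rangle=1-\delta$. By
\eqref{eq:round} we have $TF=(\Pi_DF)\circ R$. Hence
\[
 \norm{TF-\theta F}^2\le2\delta,\qquad
 \norm{F\circ D_kR-TF}^2=\norm{F-\Pi_DF}^2=1-\norm{TF}^2\le2\delta
\]
for all $k$. So $\cE(F)^2\le8\delta$, and Proposition~\ref{prop:poincare} gives
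$\delta\ge t^{-C}$ for some $C=C(\alpha,\beta)$. Now apply
Theorem~\ref{thm:berger} on $\cH_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $\PP(E_r\omega=\omega')-1/|V^{(t)}|$ are the matrix entries of $T^r$
composed with the orthogonal projection onto $\cH_t$. By Theorem~\ref{thm:gap}
they are at most $2\exp(-r/t^C)$ in absolute value. Since
$|V^{(t)}|\le4^{nt}$, this is at most $\e/|V^{(t)}|$ when
$r\ge t^C(nt\log4+\log(2/\e))$. It remains to increase $C$.
\end{proof}

\section{Consequences and further questions}

\subsection*{Optimality}
A single carry can cross the whole word, but with random keys a difference
spreads at bounded speed on average. This gives the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\omega=(O,P)$, where $O=(0,0)$ and $P$ has exactly one non-zero bit. Let
$J_r$ be a shortest cyclic interval containing the supports of
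$\Delta u(E_r\omega)$ and $\Delta y(E_r\omega)$, chosen by a fixed rule. Let
$s_r\le n$ be the number of consecutive positions, immediately after $J_r$, at
which the word $p(E_rO)$ is equal to $1$. By \eqref{eq:carry}, the word
$\Delta z(E_r\omega)$ is supported in $J_r$ and the next $s_r+1$ positions. Hence
by \eqref{eq:diff},
\[
 |J_{r+1}|\le|J_r|+s_r+1+\alpha+\beta .
\]

We have $|J_0|=1$ and $s_0=0$. For $r\ge1$, the interval $J_r$ does not depend on
the last key. That key changes $p(E_rO)$ by $k\oplus\rho^\alpha k$ with $k$
uniform, and this word is uniformly distributed on any cyclic interval of length
$n-\alpha$. So $\PP(s_r\ge j)\le2^{-\min(j,n-\alpha)}$ and
$\EE s_r\le1+\alpha2^{\alpha-n}\le2$. It follows that
$\EE|J_r|\le(\alpha+\beta+3)r+1$.

Consider the proportion of positions $j$ with $\Delta y_j=1$. It takes values in
$[0,1]$. Its mean is at most $\EE|J_r|/n$ for $E_r\omega$, and at least $1/2$ for
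a uniformly random pair. The claim follows.
\end{proof}

\subsection*{Differential and linear attacks}
Take $t=2$ and $\e=1/(2N)$ in Theorem~\ref{thm:main}. After $O(n)$ rounds, for
all $P\in V$ and all non-zero $\lambda,\lambda'\in V=\mathbb F_2^{2n}$ we have
\[
 \PP\bigl(E_r(P)\oplus E_r(P\oplus\lambda)=\lambda'\bigr)\le\frac2N,\qquad
 \EE\Bigl(\frac1N\sum_{Q\in V}(-1)^{\lambda\cdot Q+\lambda'\cdot E_r(Q)}\Bigr)^2
 \le\frac2N .
\]
Indeed, both quantities equal $1/(N-1)$ for a uniformly random permutation, and
they differ from this value by at most $\e$ for $E_r$. These are bounds for whole
differentials and linear hulls, with no assumption about dominant trails.

More generally, the probability of any transcript of $t$ queries to a permutation
and its inverse is of the form $\PP(E\omega=\omega')$. So under the hypotheses of
Theorem~\ref{thm:main}, an adversary making $t$ adaptive queries in either
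direction distinguishes $E_r$ from a uniformly random permutation with advantage
at most $\e$.

\subsection*{Dependence on $t$}
Our argument loses factors which are exponential in the length of a block, and
hence polynomial in $t$. For random reversible circuits there is a spectral gap
which does not depend on $t$ \cite{CHHLMT}. We do not know whether the same is
true here.

\begin{question}
Does Theorem~\ref{thm:gap} hold with $t^C$ replaced by a constant depending only
on $\alpha$ and $\beta$?
\end{question}

A positive answer would reduce the number of rounds in Theorem~\ref{thm:main} to
$O(tn+\log(1/\e))$.

\end{document}
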